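# Optimal Width for the Neural Tangent Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-layer network with $N$ neurons in dimension $d$ has $Nd$ first-layer weights, so its neural tangent kernel on $n$ points is singular unless $Nd\ge n$. For random data, the smallest eigenvalue of the kernel is known to stay away from zero when $Nd\ge n\,\mathrm{polylog}(n)$ (Montanari and Zhong, 2022).

We show that $Nd\ge(1+\theta)n$ is enough, for any $\theta>0$. This holds for ReLU and other common activations, for any $n$ polynomial in $d$, and for any $N\gg\log d$. The last condition cannot be dropped. When $d^\ell\ll n\ll d^{\ell+1}$ and $n/(Nd)\to\gamma\le1$, we find the limit of the smallest eigenvalue: it is $(1-\sqrt\gamma)^2$ times its value at infinite width. For deep networks with smooth activations, we reduce the required overparameterization from a polylogarithmic factor to a constant.

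The proof adapts the universality approach of Chenakkod, Dereziński, Dong and Rudelson to sparse subspace embeddings. We show that a nearly square matrix with independent rows obeys the singular value bound of the Gaussian matrix with the same covariance. Only weak concentration of the rows is needed, and their dimension is unrestricted.

## 1. Introduction

The neural tangent kernel (NTK) of Jacot, Gabriel and Hongler [13] is the Gram matrix of the gradients of a network at its training points. Its smallest eigenvalue underlies many proofs that gradient descent fits the data [12, 20], and it controls the size of the weights needed to memorize labels [8, 11, 18]. Much work has therefore asked how small a network can be before this eigenvalue collapses [6, 14, 18, 19, 20, 21]. We use the setting of Montanari and Zhong [18].

**Definition 1.1.** Let $x_1,\dots,x_n$ be uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$. Let the rows $w_1,\dots,w_N$ of $W$ be uniform on the unit sphere, with all these vectors independent. For an activation $\sigma$, applied entrywise, put
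$$\varphi(x)=\frac1{\sqrt{Nd}}\,\sigma'(Wx)\otimes x\in\mathbb R^{Nd}.$$
The *two-layer NTK* is $K=\Phi\Phi^\top$, where $\Phi$ has rows $\varphi(x_1),\dots,\varphi(x_n)$.

Up to signs, $\varphi(x)$ is the gradient of $(Nd)^{-1/2}\sum_r\pm\sigma(\langle w_r,x\rangle)$ with respect to $W$. Training the second layer as well only adds a positive semidefinite matrix to $K$.

Expand $\sigma'=\sum_k\mu_kh_k$ in orthonormal Hermite polynomials, and let $v_\ell=\sum_{k\ge\ell}\mu_k^2$. For $d^\ell\ll n\ll d^{\ell+1}$, the smallest eigenvalue of the infinite-width kernel is about $v_\ell$. Montanari and Zhong proved that $\lambda_{\min}(K)\ge v_\ell-o(1)$ as soon as $Nd\ge n\,\mathrm{polylog}(Nd)$. On the other hand, $K$ is singular when $Nd<n$.

The gap between these conditions comes from the method. The kernel is an average of $N$ independent matrices of norm about $n/d$, so matrix concentration inequalities require $N\gtrsim(n/d)\log n$. Moreover, when $Nd$ is comparable to $n$, the kernel is not close to its infinite-width limit at all. This leaves the following question.

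> *How many parameters per data point does the NTK need in order to stay bounded away from zero?*

### 1.1. Main results

Any number larger than one is enough. We allow every activation whose derivative is bounded, nonconstant and Lipschitz apart from finitely many jumps. Examples are ReLU, leaky ReLU, tanh, softplus and GELU.

**Theorem 1.2 (Optimal width; informal Theorem 4.1).** *Let $d\to\infty$, $n\ll d^{\ell+1}$ and $N\gg\log d$. For any fixed $0<\theta\le1$, if $Nd\ge(1+\theta)n$, then $\lambda_{\min}(K)\ge v_\ell\theta^2/17$ with probability tending to one. If also $n\gg d^\ell$ and $n/(Nd)\to\gamma\in[0,1]$, then in probability*
$$\lambda_{\min}(K)\to v_\ell\,(1-\sqrt\gamma)^2 .$$

For ReLU and $d\ll n\ll d^2$, the limit is $(1-\sqrt\gamma)^2/4$. When $n\asymp d^\ell$, we prove the lower bound but do not identify the limit. The assumption $N\gg\log d$ follows from $Nd\ge n$ once $n\gg d\log d$. For ReLU, the theorem fails at $N=\lfloor\frac12\log_2d\rfloor$ (Remark 4.5).

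Our second result covers deep networks and general data, at the price of an unspecified constant.

**Theorem 1.3 (Deep networks; informal Theorem 5.1).** *Consider a network of fixed depth with a smooth activation, in which each width is at most a constant times the previous one. Suppose the data are nondegenerate and satisfy Lipschitz concentration. If the last hidden layer has at least $Cn$ weights and at least $C\log^3n$ neurons, then $\lambda_{\min}(K)\ge c$ with high probability.*

| Ref. | Setting | Number of weights | Conclusion |
|---|---|---|---|
| [21] | two layers, smooth, $N\asymp d$ | $Cn$ | $\lambda_{\min}\ge c$ |
| [18] | two layers, includes ReLU | $n\,\mathrm{polylog}$ | $\lambda_{\min}\ge v_\ell-o(1)$ |
| [5] | two layers, $N\asymp d$ | $\asymp n$ | limiting spectral distribution |
| [6] | deep, smooth | $n\,\mathrm{polylog}$ | $\lambda_{\min}\ge c$ |
| Thm. 1.2 | two layers, includes ReLU | $(1+\theta)n$ | limit of $\lambda_{\min}$ |
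| Thm. 1.3 | deep, smooth | $Cn$ | $\lambda_{\min}\ge c$ |

*Table 1. The closest results known to us. The result of [18] also allows unbounded $\sigma'$.*

Both theorems rest on a statement about general random matrices.

**Theorem 1.4 (Concentrated rows; informal Theorem 3.1).** *Let $Y$ have $n$ independent rows distributed as $y$, where $\mathbb Eyy^\top=\Sigma$ and $\operatorname{tr}\Sigma=1$. Suppose that, for each fixed contraction $B$, the norm $\|By\|$ fluctuates by $o(1/\log n)$ outside an event of probability $n^{-2}$. Then $s_{\min}(Y)\ge1-\sqrt{n\|\Sigma\|}-o(1)$ with high probability.*

This is the bound that Gordon's inequality gives for Gaussian rows with covariance $\Sigma$. The hypothesis is much weaker than Gaussian concentration. That matters here, because $\varphi(x)$ has $Nd$ coordinates but depends on only $d$ random numbers.

### 1.2. Application to interpolation

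For labels $f\in\mathbb R^n$, the linearized network solves $\Phi a=f$. Under the conditions of Theorem 1.2, every $f$ has a solution with $\|a\|^2\le17\|f\|^2/(v_\ell\theta^2)$. Gradient flow on $\frac12\|\Phi a-f\|^2$ shrinks the residual by a factor of at least $\exp(v_\ell\theta^2t/17)$ in time $t$. For $Nd<n$, almost no $f$ can be fitted. So stable interpolation begins exactly where parameter counting allows it.

### 1.3. Overview of techniques

Chenakkod, Dereziński, Dong and Rudelson [10] met the same obstacle for sparse subspace embeddings, where the matrix Chernoff bound had stalled at dimension $d\log d$. They reached $(1+\theta)d$ by computing the covariance of the nearly square matrix in question and showing that its smallest singular value behaves as in the Gaussian model with that covariance. We follow this plan for $\Phi$.

The covariance is the easier part. After low-degree polynomials are removed, the second moment of $\varphi(x)$ is close to $v_\ell I/(Nd)$ in Frobenius norm. We never need closeness in operator norm, because a contraction can cut off the few large eigenvalues.

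The comparison needs a new argument. The universality theorem of Brailovskaya and van Handel [7], used in [10], requires independent summands that are small relative to the whole matrix. In $\Phi$, the contribution of one sample or one neuron has constant norm.

We instead reveal the rows one at a time and move a barrier below the spectrum, along the path predicted by the Gaussian model. We then apply the matrix Chernoff argument to the *resolvent* at the barrier. This still loses a factor $\log n$, but only in the norm of the resolvent. The position of the barrier is unaffected.

For very narrow networks, the rows are not concentrated enough for this. In that case most coordinates of $x$ are orthogonal to all the neurons, so most of $\Phi$ is conditionally Gaussian. We apply the spectral comparison of [3], with a shift that separates the smallest singular value from the kernel, in the spirit of the augmentation used in [3, 10].

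### 1.4. Related work

Early lower bounds required much wider networks [12, 20]. Extensions to deep networks and general data appear in [6, 14, 19]. Madden and Thrampoulidis [17] determine the generic rank of the Jacobian for analytic activations, which gives no quantitative bound. Benigni and Paquette [5] find the limiting spectral distribution in the quadratic scaling, which does not rule out small outliers. Lipschitz concentration of network features is used in [6, 16].

The barrier method is due to Batson, Spielman and Srivastava [4]. Our proof draws on its versions for restricted invertibility [22], for random vectors [9, 23], and with higher-order potentials [15]. The exponential potential is that of Ahlswede and Winter [1].

The closest predecessor of Theorem 1.4 is the work of Chafaï and Tikhomirov [9]. They obtain the sharp lower edge when there are more vectors than dimensions, assuming relative concentration of projections of growing rank. We treat the opposite case, in which a single bad row can make the Gram matrix singular, and we assume only an absolute error bound. Other Gaussian comparison theorems for extreme eigenvalues are given by Tropp [24].

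## 2. Preliminaries

*Notation.* We write $\|\cdot\|$ for the Euclidean and operator norms, and $s_{\min}(Y)=\lambda_{\min}(YY^\top)^{1/2}$. Applying a contraction to every row of $Y$ cannot increase $s_{\min}(Y)$. The symbol $o_{\mathbb P}(1)$ denotes convergence to zero in probability. Constants $c,C$ may depend on $\sigma$ and $\ell$. We use standard facts on concentration and on norms of random matrices from [25].

*Activations.* Put $\rho=\sigma'$. We assume that $\rho$ is nonconstant and has the form $\rho_0+\sum_{j\le J}c_j\mathbf 1_{(t_j,\infty)}$, with $\rho_0$ bounded and Lipschitz. Such a $\rho$ is not a polynomial, so $v_\ell>0$ for every $\ell$.

*Concentrated vectors.* For a random vector $\varphi\in\mathbb R^p$, write $\Sigma_\varphi=\mathbb E\varphi\varphi^\top$.

**Definition 2.1.** The vector $\varphi$ is *$(\eta,\delta)$-concentrated* if every matrix $B$ with $p$ columns satisfies
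$$\mathbb P\Big(\big|\,\|B\varphi\|-(\mathbb E\|B\varphi\|^2)^{1/2}\big|>\eta\|B\|\Big)\le\delta .$$

In that case $T\varphi$ is $(\eta\|T\|,\delta)$-concentrated for every matrix $T$. For $\tau>0$, define
$$F_\tau(\varphi)=\Big(\sum_i\min\{\lambda_i(\Sigma_\varphi),\tau\}\Big)^{1/2}.$$

**Lemma 2.2 (Stability).** *For random vectors $\varphi,\psi\in\mathbb R^p$ on one probability space,*
$$\sum_i\Big(\sqrt{\lambda_i(\Sigma_\varphi)}-\sqrt{\lambda_i(\Sigma_\psi)}\Big)^2\le\mathbb E\|\varphi-\psi\|^2 .$$
*In particular, $|F_\tau(\varphi)-F_\tau(\psi)|\le(\mathbb E\|\varphi-\psi\|^2)^{1/2}$.*

*Proof.* The operator $a\mapsto\langle a,\varphi\rangle$ from $\mathbb R^p$ to $L^2$ has singular values $\sqrt{\lambda_i(\Sigma_\varphi)}$. Apply Mirsky's inequality for singular values in the Hilbert–Schmidt norm. The second claim follows because $s\mapsto\min\{s,\sqrt\tau\}$ is 1-Lipschitz. ∎

*Spectra of random matrices.* We quote two results.

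**Lemma 2.3 ([3, Theorem 2.10]).** *Let $M=A_0+\sum_jg_jA_j$, where the $A_j$ are symmetric $m\times m$ matrices and the $g_j$ are independent standard Gaussians. Let $M_{\rm free}=A_0\otimes1+\sum_jA_j\otimes s_j$ for a free semicircular family $(s_j)$. Put $\varsigma^2=\|\sum_{j\ge1}A_j^2\|$, and let $\nu^2$ be the norm of the covariance matrix of the entries of $M$. With probability at least $1-e^{-t^2}$, every eigenvalue of $M$ is within*
$$C\big(\sqrt{\nu\varsigma}\,(\log m)^{3/4}+\nu t\big)$$
*of the spectrum of $M_{\rm free}$.*

**Lemma 2.4 ([2, Theorem 1.1]).** *Let $Y$ have $n$ independent rows distributed as $y\in\mathbb R^p$, where $\Sigma_y=I/p$ and $n/p\to\gamma\in(0,1]$. Suppose that $\sup_{\|A\|\le1}\operatorname{Var}(y^\top Ay)\to0$. Then the spectral distribution of $YY^\top$ converges in probability to the Marchenko–Pastur law, whose support is $[(1-\sqrt\gamma)^2,(1+\sqrt\gamma)^2]$.*

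## 3. Analysis of Matrices with Concentrated Rows

The following is the full version of Theorem 1.4.

**Theorem 3.1.** *Let $\Phi$ have $n$ independent rows distributed as an $(\eta,\delta)$-concentrated vector $\varphi$. Let $\tau>0$ and $0<\varepsilon\le1/3$, and suppose that*
$$\eta\le\frac{\varepsilon^5F_\tau(\varphi)}{90\log(2/\delta)}.$$
*Then, with probability at least $1-4n\delta$,*
$$s_{\min}(\Phi)\ge(1-3\varepsilon)F_\tau(\varphi)-\sqrt{n\tau}.$$

### 3.1. Barrier construction

We may assume $F_\tau(\varphi)>0$. Choose a contraction $T$, commuting with $\Sigma_\varphi$, such that $T\varphi$ has second moment $\min\{\Sigma_\varphi,\tau\}$. Put $y=T\varphi/F_\tau(\varphi)$, and rename $\eta/F_\tau(\varphi)$ as $\eta$. Then $y$ is $(\eta,\delta)$-concentrated, with
$$\operatorname{tr}\Sigma_y=1,\qquad\eta\le\frac{\varepsilon^5}{90\log(2/\delta)}.$$
Let $a=\max\{\sqrt{n\|\Sigma_y\|},\varepsilon\}$. It suffices to show that the matrix with rows $y_1,\dots,y_n$ has $s_{\min}\ge1-a-2\varepsilon$. So we may assume $a\le1-\varepsilon$.

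Put $q=n/a^2$, so that $\Sigma_y\preceq I/q$. For $1\le k\le n$, define
$$s_k=(1-\varepsilon)\Big(a-\frac{k-1}q\Big),\qquad\alpha_k=\frac{1+\varepsilon}{q\,s_k}.$$
Since $a-(k-1)/q\ge a(1-a)\ge\varepsilon/2$, we have $s_k\ge\varepsilon/3$. Comparing the sum with an integral gives
$$\sum_{k\le n}\alpha_k\le(1+3\varepsilon)\int_0^n\frac{dt}{aq-t}=(1+3\varepsilon)\log\frac1{1-a}.\tag{3.1}$$
We also set
$$\beta=\varepsilon^3/8,\qquad\Lambda=\beta^{-1}\log(2/\delta),\qquad\omega=\eta(1+\Lambda).$$
The assumption on $\eta$ gives $\omega\le\varepsilon^2/10$.

Let $Y_k$ consist of the first $k$ rows, and let $K_k=Y_kY_k^\top$. We construct barriers $z_0=1-a\ge z_1\ge\cdots$ and numbers $\Delta_k\ge0$. Write
$$H_k=z_k(K_k-z_k)^{-1},\qquad\Theta_k=z_k+\frac{\operatorname{tr}H_k}q .$$
Until the construction stops, it maintains
$$K_k\succ z_kI,\qquad\Theta_k+\frac1\varepsilon\sum_{j\le k}\Delta_j\le1-a,\qquad\operatorname{tr}e^{\beta H_k}\le\frac2\delta.\tag{3.2}$$
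These conditions hold for $k=0$, when the matrices are empty. The last one implies $\|H_k\|\le\Lambda$.

### 3.2. Proof of Theorem 3.1

Suppose that (3.2) holds at time $k-1$, and condition on $y_1,\dots,y_{k-1}$.

*Lowering the barrier.* Set $z=z_k=z_{k-1}e^{-\alpha_k-\Delta_k}$ and $H=z(K_{k-1}-z)^{-1}$. Here $\Delta_k\ge0$ is the least number for which $\operatorname{tr}H^2\le q/\varepsilon$. It exists because $H\to0$ as $z\to0$. If $\Delta_k>0$, then $\operatorname{tr}H^2=q/\varepsilon$.

For $\lambda>z$, the function $h=z/(\lambda-z)$ is increasing in $z$ and satisfies $dh/d\log z=h+h^2$. Applying this to each eigenvalue of $K_{k-1}$ gives
$$H_{k-1}-H\succeq(\alpha_k+\Delta_k)(H+H^2).\tag{3.3}$$
Also $z_{k-1}-z\ge\alpha_kz$. Put
$$\Theta=z+\frac{\operatorname{tr}H}q,\qquad A=\Theta+\frac{\operatorname{tr}H^2}q.$$
Taking the trace in (3.3), we obtain
$$\Theta\le\Theta_{k-1}-\alpha_kA-\Delta_k/\varepsilon.\tag{3.4}$$
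Since $\Theta\ge0$, it follows from (3.2) that $\sum_{j\le k}\Delta_j\le\varepsilon$. With (3.1), this yields
$$z_k\ge(1-a)^{2+3\varepsilon}e^{-\varepsilon}\ge\varepsilon^2/5.\tag{3.5}$$
In particular, $\varepsilon^2/5\le A\le2/\varepsilon$.

*Adding a row.* Write $y=y_k$, and define
$$B_1=(K_{k-1}-z)^{-1/2}Y_{k-1},\qquad B_2=\sqrt z\,(K_{k-1}-z)^{-1}Y_{k-1}.$$
Then $B_1B_1^\top=I+H$ and $B_2B_2^\top=H+H^2$. Hence both matrices have norm at most $1+\Lambda$, and
$$\mathbb E\|B_1y\|^2\le\frac{k-1+\operatorname{tr}H}q\le1,\qquad\mathbb E\,(B_2y)(B_2y)^\top\preceq\frac{H+H^2}q.\tag{3.6}$$
Let $\mathcal G_k$ be the event that
$$\|y\|\ge1-\eta\qquad\text{and}\qquad\|B_iy\|\le(\mathbb E\|B_iy\|^2)^{1/2}+\omega\quad(i=1,2).$$
It has conditional probability at least $1-3\delta$. We stop if it fails.

On $\mathcal G_k$, the Schur complement of $K_{k-1}-z$ in $K_k-z$ satisfies
$$S=\|y\|^2-z-\|B_1y\|^2\ \ge\ 1-\Theta-\frac{k-1}q-5\omega\ \ge\ s_k .$$
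The last step uses $\Theta\le1-a$ and $5\omega\le\varepsilon^2/2$. Thus $K_k\succ z_kI$, and block inversion gives
$$H_k=(H\oplus0)+\frac{uu^\top}S,\qquad u=(-B_2y,\sqrt z).\tag{3.7}$$
By (3.6), $\|u\|\le\sqrt A+\omega$. Since $\omega\le\varepsilon\sqrt A/4$, we get $\|u\|^2\le(1+\varepsilon)A$. Therefore
$$\Theta_k=\Theta+\frac{\|u\|^2}{qS}\le\Theta+\alpha_kA .$$
Together with (3.4), this proves the second condition in (3.2). We stop if the third condition fails.

*The exponential potential.* On $\mathcal G_k$ we have $\beta\|u\|^2/S\le8\beta/\varepsilon^2=\varepsilon$. As $e^t\le1+(1+\varepsilon)t$ for $0\le t\le\varepsilon$, it follows that
$$\exp(\beta uu^\top/S)\preceq I+\beta q\alpha_k\,uu^\top .$$
Apply the Golden–Thompson inequality to (3.7), and note that $\beta q\alpha_kz\le1$. This gives
$$\mathbf 1_{\mathcal G_k}\operatorname{tr}e^{\beta H_k}\le\operatorname{tr}e^{\beta H}+2+\beta q\alpha_k\,(B_2y)^\top e^{\beta H}(B_2y).$$
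Now take the expectation over $y$. Using (3.6), then $1+t\le e^t$, and then (3.3), we obtain
$$\mathbb E\big[\mathbf 1_{\mathcal G_k}\operatorname{tr}e^{\beta H_k}\big]\le\operatorname{tr}\Big[e^{\beta H}\big(I+\beta\alpha_k(H+H^2)\big)\Big]+2\le\operatorname{tr}e^{\beta H_{k-1}}+2.\tag{3.8}$$
All matrices in the last step commute.

*Conclusion.* Let $Z_0=0$. If step $k$ is carried out, put $Z_k=\mathbf 1_{\mathcal G_k}\operatorname{tr}e^{\beta H_k}$. Otherwise put $Z_k=Z_{k-1}$. By (3.8), $\mathbb EZ_n\le2n$. By Markov's inequality, the probability of stopping because the third condition fails is at most $n\delta$. The probability of stopping because some $\mathcal G_k$ fails is at most $3n\delta$.

If the construction never stops, then (3.5) gives
$$s_{\min}(Y_n)\ge(1-a)^{1+3\varepsilon/2}e^{-\varepsilon/2}\ge1-a-2\varepsilon,$$
where we used $t\log(1/t)\le1/e$. ∎

## 4. Analysis of Two-Layer Networks

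We now state Theorem 1.2 in full. Throughout this section, $p=Nd$.

**Theorem 4.1.** *Fix an integer $\ell\ge1$. Let $d\to\infty$ with $n=o(d^{\ell+1})$ and $N/\log d\to\infty$. Then*
$$s_{\min}(\Phi)\ge\sqrt{v_\ell}\,\Big(1-\sqrt{n/p}\Big)-o_{\mathbb P}(1).\tag{4.1}$$
*If also $d^\ell=o(n)$ and $n/p\to\gamma\in[0,1]$, then $\lambda_{\min}(K)\to v_\ell(1-\sqrt\gamma)^2$ in probability.*

The first claim of Theorem 1.2 follows because $1-(1+\theta)^{-1/2}\ge\theta/4$ for $0<\theta\le1$.

### 4.1. Concentration and covariance of the features

With probability tending to one,
$$\|W\|\le C\big(1+\sqrt{N/d}\big).\tag{4.2}$$

**Lemma 4.2 (Concentration).** *Fix $W$ satisfying (4.2), and let $m=\min\{N,d\}$. For every $0<\delta<1$, the vector $\varphi(x)$ is $(\eta,\delta)$-concentrated with $\eta=C(\log(2/\delta)/m)^{1/6}$.*

*Proof.* Put $\kappa=(\log(2/\delta)/m)^{1/3}$. Since $\|\varphi\|\le C$, we may assume $\kappa\le1$. Obtain $\tilde\rho$ from $\rho$ by replacing each jump with a linear ramp on $[t_j,t_j+\kappa]$. Let $\tilde\varphi$ be the corresponding feature map. The function
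$$\chi(t)=\sum_j|c_j|\,\big(2-|t-t_j|/\kappa\big)_+$$
dominates $|\rho-\tilde\rho|$. Hence $\|\varphi(x)-\tilde\varphi(x)\|\le R(x):=\|\chi(Wx)\|/\sqrt N$. The density of $\langle w_r,x\rangle$ is bounded by a constant, so $\mathbb ER^2\le C\kappa$.

Both $\tilde\rho$ and $\chi$ are bounded and $C/\kappa$-Lipschitz. By (4.2), the maps $\tilde\varphi$ and $R$ are $C/(\kappa\sqrt m)$-Lipschitz on the sphere of radius $\sqrt d$.

Let $\|B\|\le1$. By concentration on the sphere, with probability at least $1-\delta$ both $\|B\tilde\varphi\|$ and $R$ are within
$$C\kappa^{-1}\sqrt{\log(2/\delta)/m}=C\sqrt\kappa$$
of their $L^2$ norms. Finally, $\|B\varphi\|$ differs from $\|B\tilde\varphi\|$ by at most $R$ pointwise, and so by at most $C\sqrt\kappa$ in $L^2$. ∎

In the next lemma, $x=\sqrt d\,g/\|g\|$ for a standard Gaussian vector $g$. Second moments are taken over $g$, with $W$ fixed.

**Lemma 4.3 (Covariance).** *Suppose that $n\le p$ and $n=o(d^{\ell+1})$. There are $\mathbb R^p$-valued functions $\psi_{\rm lo},\psi_{\rm hi}$ of $(W,g)$, and numbers $v'\le v_\ell$ with $v'\to v_\ell$, such that:*

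1. *$\mathbb E\|\varphi-\psi_{\rm lo}-\psi_{\rm hi}\|^2=o(1)$ and $\mathbb E\|\psi_{\rm hi}\|^2=v_\ell+o(1)$, uniformly in $W$;*
2. *the coordinates of $\psi_{\rm lo}$ are polynomials in $g$ of degree at most $\ell$, and $\mathbb E\psi_{\rm lo}\psi_{\rm hi}^\top=0$;*
3. *$\Sigma_{\psi_{\rm hi}}=(v'/p)I+\Xi$, where $n\|\Xi\|_F^2=o_{\mathbb P}(1)$.*

*Proof.* For a unit vector $w$, the Hermite recurrence gives
$$h_k(\langle w,g\rangle)\,g=U_k(w)+\sqrt k\,h_{k-1}(\langle w,g\rangle)\,w,\tag{4.3}$$
where the coordinates of $U_k(w)$ lie in the Wiener chaos of order $k+1$. Explicitly, $U_k(w)$ is the gradient at $u=w$ of the Wick power $:\!\langle u,g\rangle^{k+1}\!:$, divided by $(k+1)\sqrt{k!}$. The Wick powers at $u$ and $u'$ have covariance $(k+1)!\,\langle u,u'\rangle^{k+1}$. Differentiating in $u$ and $u'$, we obtain
$$\mathbb E\,U_k(w)U_k(w')^\top=t^kI+kt^{k-1}w'w^\top,\qquad t=\langle w,w'\rangle.\tag{4.4}$$

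Fix $D\ge\ell$ for now. Define the $r$-th blocks of $\psi_{\rm lo}$ and $\psi_{\rm hi}$ to be
$$\frac1{\sqrt p}\sum_{k<\ell}\mu_kU_k(w_r)\qquad\text{and}\qquad\frac1{\sqrt p}\sum_{k=\ell}^D\mu_kU_k(w_r).$$
Let $v'=\sum_{k=\ell}^D\mu_k^2$. Part 2 holds because different chaoses are orthogonal.

The function $\rho$ is bounded and continuous almost everywhere, and $\|g\|/\sqrt d\to1$ in $L^2$. Hence
$$d^{-1}\,\mathbb E\big\|\rho(\langle w,x\rangle)x-\rho(\langle w,g\rangle)g\big\|^2\to0 .$$
By rotation invariance, this quantity does not depend on $w$. Truncating the Hermite series of $\rho$ at degree $D$ causes a normalized squared error tending to $v_{D+1}$. The last term in (4.3) contributes $O(D/d)$. So the first quantity in part 1 is $v_{D+1}+o(1)$. By (4.4), the second is $v'+O(D/d)$.

Again by (4.4), each diagonal block of $p\Xi$ has Frobenius norm at most $CD$. An off-diagonal block has Frobenius norm at most $C(\sqrt d\,|t|^\ell+D|t|^{\ell-1})$. For independent uniform unit vectors, $\mathbb Et^{2j}\le C_jd^{-j}$. Therefore
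$$n\,\mathbb E_W\|\Xi\|_F^2\le\frac{CD^2n}{p^2}\big(N+N^2d^{1-\ell}\big)\le CD^2\Big(\frac1d+\frac n{d^{\ell+1}}\Big).$$
Letting $D\to\infty$ sufficiently slowly proves all the claims. ∎

### 4.2. A bound for Gaussian matrices

For narrow networks we use the following consequence of Lemma 2.3. Bounds of this type appear in [3]. We include the short derivation.

**Lemma 4.4.** *Let $X$ be a sequence of centered Gaussian $n\times p'$ matrices with $n\to\infty$. Suppose that $\|\mathbb EXX^\top\|$ and $\|\mathbb EX^\top X\|$ are bounded, and that $\|\operatorname{Cov}X\|\log^3(n+p')\to0$. Then*
$$s_{\min}(X)\ge\lambda_{\min}(\mathbb EXX^\top)^{1/2}-\|\mathbb EX^\top X\|^{1/2}-o_{\mathbb P}(1).$$

*Proof.* Let $b$ be the difference of the first two terms on the right. We may assume $b\ge0$. Write $X=\sum_jg_jX_j$. Realize the semicircular variables as $s_j=l_j+l_j^*$, with creation operators satisfying $l_i^*l_j=\delta_{ij}$. Then $X_{\rm free}^*=U+V$, where
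$$U=\sum_jX_j^\top\otimes l_j,\qquad V=\sum_jX_j^\top\otimes l_j^*.$$
Since $U^*U=\mathbb EXX^\top\otimes1$ and $VV^*=\mathbb EX^\top X\otimes1$, we have $X_{\rm free}X_{\rm free}^*\succeq b^2$.

Consider
$$M=\begin{pmatrix}I&X\\X^\top&-I\end{pmatrix}.$$
By the Schur complement formula, a number $\mu>0$ lies in the spectrum of $M$ exactly when $\mu^2-1$ lies in the spectrum of $XX^\top$. The same holds for the free model. So the positive part of the spectrum of $M_{\rm free}$ lies in $[\sqrt{1+b^2},\infty)$.

The number $\sqrt{1+s_{\min}(X)^2}\ge1$ is an eigenvalue of $M$. By Lemma 2.3 with $t=\log(n+p')$, it is within $o_{\mathbb P}(1)$ of the spectrum of $M_{\rm free}$, and hence of its positive part. The claim follows. ∎

### 4.3. Proof of Theorem 4.1

Inequality (4.1) is trivial when $n>p$, so assume $n\le p$. By passing to subsequences, we may treat the cases $N>d^{1/3}$ and $N\le d^{1/3}$ separately. Write $v=v_\ell$.

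*Lower bound for $N>d^{1/3}$.* Fix $0<\varepsilon\le1/3$, and put $\tau=v/p+\varepsilon^2/n$. By part 2 of Lemma 4.3, $\Sigma_{\psi_{\rm lo}+\psi_{\rm hi}}\succeq\Sigma_{\psi_{\rm hi}}$. Part 1 and Lemma 2.2 then give $F_\tau(\varphi)\ge F_\tau(\psi_{\rm hi})-o(1)$. By part 3,
$$F_\tau(\psi_{\rm hi})^2\ge\operatorname{tr}\Sigma_{\psi_{\rm hi}}-\sum_i\Big(\lambda_i(\Xi)-\frac{\varepsilon^2}n\Big)_+\ge v-o(1)-\frac{n\|\Xi\|_F^2}{\varepsilon^2}=v-o_{\mathbb P}(1).$$

Take $\delta=1/(nd)$, so that $\log(2/\delta)=O(\log d)$. Lemma 4.2 gives
$$\eta\log(2/\delta)=O\big(d^{-1/18}\log^{7/6}d\big)=o(1).$$
Given $W$, the rows of $\Phi$ are independent. Theorem 3.1 therefore shows that
$$s_{\min}(\Phi)\ge(1-3\varepsilon)\sqrt v-\sqrt{vn/p}-\varepsilon-o_{\mathbb P}(1).$$
Since $\varepsilon$ is arbitrary, (4.1) follows.

*Lower bound for $N\le d^{1/3}$.* We prove (4.1) with $v_1\ge v_\ell$ in place of $v_\ell$. We may assume $n\ge d$. Indeed, adding rows until $n=d$ cannot increase $s_{\min}$, and it changes $\sqrt{n/p}$ by at most $N^{-1/2}$.

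Let $\bar\mu$ and $\bar v$ be the mean and variance of $\rho(\langle w,x\rangle)$. Then $\bar v\to v_1$. Let $P$ be the projection of $\mathbb R^N$ onto the complement of the all-ones vector, and put $b_i=P\rho(Wx_i)/\sqrt N$. Given $x_i$, the entries of $\rho(Wx_i)$ are independent and bounded. Hoeffding's inequality and $N\gg\log n$ give
$$\max_i\big|\,\|b_i\|^2-v_1\big|=o_{\mathbb P}(1).\tag{4.5}$$

Next, let $R$ be the $n\times N$ matrix with entries $\rho(\langle w_r,x_i\rangle)-\bar\mu$. Let $\mathcal A$ be the integral operator with kernel $\rho(\langle w,x\rangle)-\bar\mu$. By the Funk–Hecke formula, $\mathcal A$ acts as a scalar on each space of spherical harmonics. It vanishes on constants, and every other such space has dimension at least $d$. Since $\|\mathcal A\|_{HS}^2=\bar v$, we get
$$\|\mathcal A\|^2\le\bar v/d,\qquad\|\mathcal A\mathcal A^*\|_{HS}^2\le\bar v^2/d .$$
Given $W$, the $(r,r')$ entry of $R^\top R/n$ is an average of $n$ independent bounded variables. Its mean is $\bar v$ if $r=r'$. Otherwise its mean is the kernel of $\mathcal A\mathcal A^*$ at $(w_r,w_{r'})$. Hence
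$$\mathbb E\|R^\top R/n-\bar vI\|_F^2\le CN^2(1/n+1/d)\to0 .$$
It follows that
$$\Big\|\sum_ib_ib_i^\top\Big\|\le\frac{\|R\|^2}N\le\big(v_1+o_{\mathbb P}(1)\big)\frac nN.\tag{4.6}$$

Let $Q:\mathbb R^d\to\mathbb R^{d-N}$ give orthonormal coordinates on $\ker W$. Condition on $W$ and on the projections of the $x_i$ onto its row space. This fixes $b_i$ and $r_i=\|Qx_i\|$. We may write $Qx_i=r_ig_i/\|g_i\|$, with independent standard Gaussian vectors $g_i\in\mathbb R^{d-N}$. By standard concentration, $\max_i|r_i/\|g_i\|-1|=o_{\mathbb P}(1)$.

The contraction $P\otimes Q$ maps $\varphi(x_i)$ to $(r_i/\|g_i\|)\,b_i\otimes g_i/\sqrt d$. Thus
$$s_{\min}(\Phi)\ge(1-o_{\mathbb P}(1))\,s_{\min}(X),$$
where $X$ is the conditionally Gaussian matrix with rows $b_i\otimes g_i/\sqrt d$. It satisfies
$$\mathbb EXX^\top=\frac{d-N}d\operatorname{diag}(\|b_i\|^2),\qquad\mathbb EX^\top X=\frac1d\sum_ib_ib_i^\top\otimes I,\qquad\|\operatorname{Cov}X\|\le\frac Cd.$$
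Lemma 4.4, together with (4.5) and (4.6), now gives (4.1).

*Upper bound for $\gamma=0$.* From now on, assume $d^\ell=o(n)$ and $n/p\to\gamma$. If $\gamma=1$, the desired upper bound is immediate whenever $n>p$, so we keep assuming $n\le p$.

Let $\Psi$ be the matrix whose rows are the values of $\psi_{\rm lo}$ at the $n$ samples. Its rank is at most $k_0=(d+1)^\ell=o(n)$. Taking the trace of $K$ on the left kernel of $\Psi$ gives
$$(n-k_0)\,\lambda_{\min}(K)\le\|\Phi-\Psi\|_F^2 .$$
By Lemma 4.3, the right side has mean $n(v+o(1))$. So $\mathbb E\lambda_{\min}(K)\le v+o(1)$. Together with (4.1), this proves convergence in probability when $\gamma=0$.

*Upper bound for $\gamma>0$.* Now $p\asymp n$. Fix $0<\varepsilon<v/2$. We first show that all but $p\cdot o_{\mathbb P}(1)$ eigenvalues of $p\Sigma_\varphi$ lie in $[v-\varepsilon,v+\varepsilon]$.

For $\psi_{\rm hi}$ this holds for every $\varepsilon$, because $\|p\Xi\|_F^2=p\cdot o_{\mathbb P}(1)$. By Lemma 2.2, it also holds for $\varphi-\psi_{\rm lo}$. Adding $\psi_{\rm lo}$ changes the operator $a\mapsto\langle a,\varphi-\psi_{\rm lo}\rangle$ by rank at most $k_0=o(p)$. Interlacing of singular values then proves the claim for $\varphi$.

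Condition on $W$. Let $\Pi$ be the spectral projection of $p\Sigma_\varphi$ onto $[v-\varepsilon,v+\varepsilon]$, and let $p'=(1-o_{\mathbb P}(1))p$ be its rank. On the range of $\Pi$, put
$$y=(p'\Sigma_\varphi)^{-1/2}\Pi\varphi .$$
Then $\Sigma_y=I/p'$, and $y$ is the image of $\varphi$ under a map of bounded norm. In particular, $\|y\|$ is bounded. Every symmetric contraction has the form $B_+^\top B_+-B_-^\top B_-$ with contractions $B_\pm$. So Lemma 4.2, with $\delta\to0$ slowly, verifies the hypothesis of Lemma 2.4.

Let $Y$ have rows $y(x_i)$. By Lemma 2.4, a positive fraction of the eigenvalues of $YY^\top$ lie below $(1-\sqrt\gamma)^2+\varepsilon$, with probability tending to one. Moreover,
$$K\preceq(v+\varepsilon)YY^\top+\Phi(I-\Pi)\Phi^\top,$$
and the last term has rank $n\cdot o_{\mathbb P}(1)$. Therefore, with probability tending to one,
$$\lambda_{\min}(K)\le(v+\varepsilon)\big((1-\sqrt\gamma)^2+\varepsilon\big).$$
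Letting $\varepsilon\to0$ completes the proof. ∎

**Remark 4.5 (Logarithmic width is necessary).** Take ReLU, $n=d$ and $N=\lfloor\frac12\log_2d\rfloor$. A row of $\Phi$ vanishes when every coordinate of $Wg$ is negative. The extreme eigenvalues $\lambda_\pm$ of $WW^\top$ are $1+O_{\mathbb P}(N/\sqrt d)$. The density of $Wg$ is at least $(\lambda_-/\lambda_+)^{N/2}$ times that of $\mathcal N(0,\lambda_-I)$. So, given $W$, each row vanishes independently with probability at least $(1-o_{\mathbb P}(1))2^{-N}$. Thus $K$ is singular with probability tending to one, although $n/(Nd)\to0$.

## 5. Analysis of Deep Networks

Call a random vector $z\in\mathbb R^m$ *$C_0$-regular* if it has the following two properties:

- For every 1-Lipschitz function $G$, the variable $G(z)-\mathbb EG(z)$ has subgaussian norm at most $C_0$.
- $\mathbb E\|z\|^2\le C_0m$ and $\mathbb E\|z-\mathbb Ez\|^2\ge m/C_0$.

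Standard Gaussian vectors and uniform vectors on the sphere of radius $\sqrt m$ are regular.

Consider widths $m_0,\dots,m_L$, and independent matrices $W_j\in\mathbb R^{m_j\times m_{j-1}}$ with i.i.d. $\mathcal N(0,1/m_{j-1})$ entries. The network computes $z_0=x$ and $z_j=\sigma(W_jz_{j-1})$, and outputs $m_L^{-1/2}\sum_r\pm z_L(r)$. Its NTK $K$ is the Gram matrix of the gradients with respect to the normalized weights $\sqrt{m_{j-1}}\,W_j$.

**Theorem 5.1.** *Fix $L\ge1$ and $C_0$, and let $\sigma'$ be bounded, Lipschitz and nonconstant. There is $c_0>0$ with the following property. Let the $n$ data points be i.i.d., $C_0$-regular and independent of the weights. Suppose that $m_j\le C_0m_{j-1}$ for all $j$, and that*
$$n\le c_0\,m_Lm_{L-1},\qquad\log^3n\le c_0\,m_L .$$
*Then $\lambda_{\min}(K)\ge c_0$ with probability tending to one as $m_L\to\infty$.*

In this section, the constants $c,C$ may also depend on $L$ and $C_0$, but not on $c_0$. We first show that regularity passes through a layer.

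**Lemma 5.2.** *Let $z\in\mathbb R^m$ be $C_1$-regular, and let $f$ be Lipschitz and nonconstant. Let $W$ be an independent $N\times m$ matrix with i.i.d. $\mathcal N(0,1/m)$ entries, where $N\le C_1m$. With probability tending to one as $N\to\infty$, the matrix $W$ satisfies $\|W\|\le C_2$, and $f(Wz)$ is $C_2$-regular given $W$. Here $C_2$ depends only on $C_1$ and $f$.*

*Proof.* The bound on $\|W\|$ is standard, and it gives the concentration property of $f(Wz)$. The two moments in the definition are
$$\sum_r\mathbb E_zf(\langle w_r,z\rangle)^2\qquad\text{and}\qquad\sum_r\operatorname{Var}_zf(\langle w_r,z\rangle).$$
Each is a sum of $N$ i.i.d. terms with bounded second moments. By Chebyshev's inequality, it remains to bound from below
$$\mathbb E_w\operatorname{Var}_zf(\langle w,z\rangle)=\tfrac12\,\mathbb E_{z,z'}\mathbb E_w\big(f(\langle w,z\rangle)-f(\langle w,z'\rangle)\big)^2,$$
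where $z'$ is an independent copy of $z$.

By concentration, the Gram matrix of $z/\sqrt m$ and $z'/\sqrt m$ has diagonal entries $\mathbb E\|z\|^2/m+o_{\mathbb P}(1)$. Its off-diagonal entries are $\|\mathbb Ez\|^2/m+o_{\mathbb P}(1)$. So, for large $m$, its eigenvalues lie in $[1/(2C_1),3C_1]$ with probability at least $1/2$.

This Gram matrix is the covariance of the Gaussian pair $(\langle w,z\rangle,\langle w,z'\rangle)$. On that compact set of nondegenerate covariances, the inner expectation is continuous and positive. It is therefore bounded below by a positive constant. ∎

### 5.1. Proof of Theorem 5.1

Write $N=m_L$, $m=m_{L-1}$, $W=W_L$ and $z=z_{L-1}$. Apply Lemma 5.2 to each layer with $f=\sigma$, and to the last layer with $f=\rho$. We may then condition on weights for which $\|W\|\le C$ and both $z$ and $\rho(Wz)$ are $C$-regular.

Keeping only the gradient with respect to the last hidden layer shows that $K$ dominates the Gram matrix of
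$$\varphi=\frac{\rho(Wz)\otimes z}{\sqrt{Nm}}.$$

*Concentration.* Replace the second factor $z$ by its nearest point in a ball of radius $C\sqrt m$. This changes $\varphi$ with probability at most $2e^{-cm}$, and by at most $Ce^{-cm}$ in $L^2$. The modified map is $C/\sqrt N$-Lipschitz in $z$. Hence, for $\delta=1/(nN)$ and large $N$, the vector $\varphi$ is $(\eta,\delta)$-concentrated with $\eta=C\sqrt{\log(2/\delta)/N}$. In particular,
$$\eta\log(2/\delta)\le C\sqrt{c_0}+o(1).\tag{5.1}$$

*Covariance.* Let $P$ and $Q$ be the projections onto the orthogonal complements of $\mathbb E\rho(Wz)$ and $\mathbb Ez$. Put
$$\bar a=P\rho(Wz),\qquad\bar z=Qz,\qquad\psi=(P\otimes Q)\varphi=\frac{\bar a\otimes\bar z}{\sqrt{Nm}}.$$
The vectors $\bar a$ and $\bar z$ are centered. Removing one direction lowers the total variance by at most $C$. So $\mathbb E\|\bar a\|^2\ge cN$ and $\mathbb E\|\bar z\|^2\ge cm$. Both norms have bounded fluctuations, which gives $\operatorname{tr}\Sigma_\psi\ge c$.

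Let primes denote an independent copy. Given that copy, $\langle\bar a,\bar a'\rangle$ and $\langle\bar z,\bar z'\rangle$ are centered and subgaussian, with norms at most $C\|\bar a'\|$ and $C\|\bar z'\|$. By the Cauchy–Schwarz inequality,
$$\operatorname{tr}\Sigma_\psi^2=\frac{\mathbb E\,\langle\bar a,\bar a'\rangle^2\langle\bar z,\bar z'\rangle^2}{(Nm)^2}\le\frac{C\,\mathbb E\|\bar a'\|^2\|\bar z'\|^2}{(Nm)^2}\le\frac C{Nm}.$$
Since $\min\{\lambda,\tau\}\ge\lambda-\lambda^2/\tau$, we can choose $\tau=C/(Nm)$ so that $F_\tau(\psi)\ge c$.

*Conclusion.* If $c_0$ is small enough, then (5.1) allows us to apply Theorem 3.1 to $\psi$ with $\varepsilon=1/6$. With conditional probability at least $1-4/N$,
$$\lambda_{\min}(K)^{1/2}\ge\tfrac12F_\tau(\psi)-\sqrt{n\tau}\ge\tfrac c2-C\sqrt{c_0}.$$
For small $c_0$, the right side is at least $\sqrt{c_0}$. ∎
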